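\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Limit cycles with a nonregular separation line]
{New bounds for the number of limit cycles of piecewise linear systems with a nonregular separation line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A36, 34C05, 34C07, 34C25}
\keywords{Piecewise linear systems, limit cycles, nonregular separation line, transition maps}

\begin{abstract}
Consider a planar piecewise linear system whose two zones are separated by two rays with a common vertex. Since 2016, the largest number of crossing limit cycles known for these systems has been five. We prove that five is not the maximum: for every angle between the rays other than $\pi$, there is a system with at least eleven crossing limit cycles, eight of which surround the vertex. We also prove that no system has more than seventeen crossing limit cycles around the vertex. The starting point is the integral characterization of Poincar\'e half-maps, which we carry over to transitions between two different lines. No distinction between the spectra of the matrices is needed. The exact maximum is not determined.
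\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting the limit cycles of planar piecewise linear systems is a problem that goes back to the theory of oscillators \cite{AVK}. For two zones separated by a straight line it is now solved. Continuous systems have at most one limit cycle, as conjectured by Lum and Chua \cite{LC} and proved by Freire et al.\ \cite{FPRT}. Discontinuous systems may have three crossing limit cycles \cite{HY12,LP}. Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN23} obtained the upper bound eight, and Xu and Yu \cite{XY} have recently lowered it to three.

The next configuration in order of complexity appears when the line is bent at one point. Let $Q\subset\R^2$ be an open sector with angle in $(0,\pi)$, bounded by its vertex and two open rays $\Sigma_0$ and $\Sigma_1$. We consider the system
\begin{equation}\label{sys}
\dot\x=\begin{cases}
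X^+(\x)=A_+\x+\bb_+, & \text{if } \x\in Q,\\
X^-(\x)=A_-\x+\bb_-, & \text{if } \x\notin\overline Q,
\end{cases}
\end{equation}
where $\x=(x,y)^T$, and the real $2\times2$ matrices $A_\pm$ and the vectors $\bb_\pm$ are arbitrary. The boundary $\partial Q$ is usually called a \emph{nonregular separation line}.

A \emph{crossing periodic orbit} is a closed orbit that meets $\partial Q$, and does so only at points of the rays where $X^+$ and $X^-$ are transversal to the ray and point to the same side. Throughout the paper, a \emph{limit cycle} is an isolated crossing periodic orbit.

\medskip
\noindent{\bf Problem} (see \cite{CT}){\bf .} {\it How many limit cycles can system \eqref{sys} have? In particular, can it have more than five?}
\medskip

Cardin and Torregrosa \cite{CT} studied perturbations of a linear center. They proved that at most five limit cycles appear up to sixth order, and gave an example with five, all of them surrounding the vertex. The section maps of system \eqref{sys} were analyzed by Huan and Yang \cite{HY19}, and Wei et al.\ \cite{WCDMZ} again reached five limit cycles, with two saddles. Upper bounds are known for special classes. For instance, if both fields are centers or Hamiltonian saddles, at most two limit cycles meet the separation line in two points and at most one meets it in four points \cite{ELV,LV}. We know of no earlier example with six limit cycles, and of no explicit upper bound valid for arbitrary matrices.

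Our approach comes from the short proof of Lum--Chua's conjecture by Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN21}. There, the integral characterization of \cite{CF} turns the graph of each half-map into an integral curve of a rational differential equation with separated variables. The intersections of the two graphs are then controlled by the contact points of these equations, which obey an algebraic condition. The same structure is present for maps between two different lines, and we use it in both directions. Bounding the number of contact points along one graph gives the first theorem.

\begin{theorem}\label{upper}
System \eqref{sys} has at most seventeen limit cycles surrounding the vertex of $Q$.
\end{theorem}

Prescribing seven contact points, and then integrating, gives the second one.

\begin{theorem}\label{lower}
For every sector $Q$ there is a system \eqref{sys} with at least eleven limit cycles. Eight of them surround the vertex, two cut each ray twice, and one cuts only one ray.
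\end{theorem}

Thus the second question of the Problem has an affirmative answer, even for the limit cycles around the vertex. The first question is only answered in part: the maximum number of limit cycles around the vertex lies between $8$ and $17$.

The paper is organized as follows. Section \ref{sec:pre} contains the preliminaries, namely a canonical position for the sector in Section \ref{sec:can} and the integral characterization of the transition maps in Section \ref{sec:int}. Theorem \ref{upper} is proved in Section \ref{sec:upper}. The example that proves Theorem \ref{lower} is built in Section \ref{sec:lower}. Section \ref{sec:end} collects some conclusions.

\section{Canonical position and transition maps}\label{sec:pre}

\subsection{Canonical position}\label{sec:can}
Any two sectors with angles in $(0,\pi)$ are affinely equivalent, so the angle is irrelevant to both theorems. In this section and the next one we take
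\[
Q=\{x>0,\ y>0\},\qquad \Sigma_0=\{(u,0):u>0\},\qquad \Sigma_1=\{(0,v):v>0\}.
\]

A crossing periodic orbit is a Jordan curve, so the directions of its crossings alternate along each ray. The normal component of $X^\pm$ along a ray is an affine function. Hence there are at most two crossings on each ray, and there is exactly one if the orbit surrounds the vertex.

All crossing periodic orbits around the vertex have the same orientation. Indeed, the outer arc of an anti-clockwise one starts on $\Sigma_1$ and reaches a point $(u,0)\in\Sigma_0$ from below. It therefore meets the $x$-axis for the first time at a point $(u',0)$ with $u'<0$. The second component of $X^-$ satisfies $X_2^-(u',0)\leqslant0<X_2^-(u,0)$, so the affine function $X_2^-(\cdot,0)$ has positive slope. For a clockwise orbit the slope would be negative. Reversing time if necessary, we assume that these orbits are anti-clockwise.

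\subsection{Transition maps}\label{sec:int}
Take $n\geqslant2$ crossing periodic orbits around the vertex. They are nested, and they cut the rays at $u_1<\dots<u_n$ and $v_1<\dots<v_n$. The rays divide the closed annulus between the first and the last orbit into two closed curvilinear rectangles, $\Omega^+\subset\overline Q$ and $\Omega^-$.

Two opposite sides of $\Omega^\pm$ are arcs of orbits of $X^\pm$. The field enters transversally through the third side and leaves transversally through the fourth, so its index along $\partial\Omega^\pm$ is zero. An isolated equilibrium of an affine field is unique and has index $\pm1$, while a line of equilibria meeting $\Omega^\pm$ would meet its boundary. Hence $X^\pm$ has no equilibria in $\Omega^\pm$. By the Poincar\'e--Bendixson theorem, every orbit in $\Omega^\pm$ joins the two transversal sides. This defines two analytic increasing \emph{transition maps}
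\[
g_\pm:[u_1,u_n]\to[v_1,v_n],
\]
given by the forward flow of $X^+$ and the backward flow of $X^-$. The periodic orbits in the annulus correspond to the solutions of $g_+(u)=g_-(u)$.

We now adapt the characterization of \cite{CF} to $g_-$. Let $T_-$ and $D_-$ be the trace and the determinant of $A_-$, and put
\[
V(\x)=\det\big(X^-(\x),A_-X^-(\x)\big).
\]
Along a solution we have $V=\det(\dot\x,\ddot\x)$, and Liouville's formula gives $\dot V=T_-V$ (compare \cite{XY}). Thus $V$ is an inverse integrating factor. If $V$ vanishes at a regular point, the orbit of that point lies in a straight line. No orbit in $\Omega^-$ does so, because a segment joining $\Sigma_0$ to $\Sigma_1$ runs through $Q$. Therefore the form $(X_2^-dx-X_1^-dy)/V$ is well defined and closed in $\Omega^-$, and it vanishes on orbits.

Write
\[
\begin{aligned}
\ell_0(u)&=X_2^-(u,0), &\qquad W_0(u)&=V(u,0),\\
\ell_1(v)&=-X_1^-(0,v), &\qquad W_1(v)&=V(0,v).
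\end{aligned}
\]
The polynomials $\ell_j$ have degree at most one and the $W_j$ have degree at most two. None of them vanishes on the corresponding side of $\Omega^-$. Integrating the closed form around the region between two orbits, we find that $v=g_-(u)$ if, and only if,
\begin{equation}\label{H}
H(u,v):=\int_{u_1}^{u}\frac{\ell_0(s)}{W_0(s)}\,ds-\int_{v_1}^{v}\frac{\ell_1(s)}{W_1(s)}\,ds=0 .
\end{equation}

We need one more identity. Let $\ee_1,\ee_2$ be the canonical basis. From $A_-^2=T_-A_--D_-I$, the derivative of $V$ in the direction $\ee_i$ equals
\[
2D_-\det(\ee_i,X^-)+T_-\det(X^-,A_-\ee_i).
\]
On the axis $\R\ee_i$, the last determinant is the constant $\det(\bb_-,A_-\ee_i)$. Consequently, there are constants $c_0,c_1$ such that
\begin{equation}\label{lW}
2D_-\ell_j=W_j'-c_j,\qquad j=0,1 .
\end{equation}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

Suppose that the $n$ orbits of Section \ref{sec:int} are limit cycles. The analytic function $H(u,g_+(u))$ vanishes at $u_1,\dots,u_n$ and is not identically zero. Its derivative
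\begin{equation}\label{Theta}
\Theta(u)=\frac{\ell_0(u)}{W_0(u)}-\frac{\ell_1(g_+(u))}{W_1(g_+(u))}\,g_+'(u)
\end{equation}
therefore changes sign in each interval $(u_i,u_{i+1})$. The zeros of $\Theta$ are the contact points of the graph of $g_+$ with the level curves of $H$, and this step is the Rolle--Khovanskii argument \cite{Kh,CFN23}. Choose points $\alpha_1<\dots<\alpha_n$ in $(u_1,u_n)$ at which $\Theta$ takes nonzero values of alternating signs, and let $I=[\alpha_1,\alpha_n]$. It suffices to prove that $\Theta$ has at most $16$ zeros in $I$.

Formula \eqref{Theta} still makes sense on $I$ after a small perturbation of $X^\pm$, and the signs at the points $\alpha_i$ persist. Since nothing else about the limit cycles will be used, we may assume that $A_+$ and $A_-$ are invertible.

Let $T$ and $D$ be the trace and the determinant of $A_+$. Denote by $\cS_1$ the space of real solutions of
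\[
f''-Tf'+Df=0,
\]
and by $\cS_k$ the span of the products of $k$ such solutions, with $\cS_0=\R$. Put $w(t)=e^{Tt}$ and $[f,g]=fg'-f'g$. Each space $w^j\cS_k$ is closed under differentiation. The Wronskian of a basis of $\cS_1$ is a nonzero multiple of $w$, so $w\in\cS_2$. Together with the identity $[ab,cd]=bd[a,c]+ac[b,d]$, this gives
\begin{equation}\label{rules}
w\cS_k\subset\cS_{k+2},\qquad [\cS_1,\cS_1]\subset w\cS_0,\qquad [\cS_2,\cS_2]\subset w\cS_2 .
\end{equation}

We first parametrize the graph of $g_+$. Let $\x_*=(x_*,y_*)^T$ be the equilibrium of $X^+$ and let $E(t)=e^{tA_+}$. The entries of $E$ belong to $\cS_1$, and $\det E=w$. If $t=t(u)$ is the flight time from $(u,0)$ to $(0,v)$, where $v=g_+(u)$, then
\[
v\,\ee_2-\x_*=E(t)(u\,\ee_1-\x_*).
\]
Let $S=E_{11}$. Taking the first component of this equality, and then its determinant with $E\ee_1$, we obtain
\begin{equation}\label{param}
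\begin{aligned}
uS&=P:=(E\x_*)_1-x_*\in\cS_0+\cS_1,\\
vS&=R:=\det(E\ee_1,\x_*)-y_*w\in\cS_1+w\cS_0 .
\end{aligned}
\end{equation}

Assume that $S(t(\hat u))=0$ for some $\hat u\in I$. Then $P(t(\hat u))=0$ as well, so every point of the $x$-axis is on the $y$-axis at time $t(\hat u)$. By transversality and analyticity, $t(u)$ is constant. Hence $g_+$ is affine, and $\Theta$ is a nonzero rational function with at most three zeros. We may therefore assume that $S$ does not vanish on the interval $J=t(I)$. In that case $u=P/S$ is the inverse of $t(u)$, and $v=R/S$.

Next, we locate $\Theta$ in a space of small dimension. Define
\[
\begin{aligned}
K_0&=S^2W_0(P/S)\in\cS_0+\cS_1+\cS_2,\\
K_1&=S^2W_1(R/S)\in\cS_2+w\cS_1+w^2\cS_0 .
\end{aligned}
\]
These functions do not vanish on $J$. Substitute \eqref{lW} into \eqref{Theta}. The two terms $2S'/S$ cancel, and we get
\[
F:=2D_-K_0K_1\,\Theta(u)\,\frac{du}{dt}=[K_1,K_0]-c_0[S,P]K_1+c_1[S,R]K_0 .
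\]
The zeros of $F$ in $J$ correspond to those of $\Theta$ in $I$. By \eqref{rules} and \eqref{param}, we have $[S,P]\in\cS_1+w\cS_0$ and $[S,R]\in w\cS_0+w\cS_1$. Expand the three terms of $F$. For the bracket of the two components in $\cS_2$ use the last rule in \eqref{rules}. Every other bracket or product lies in the product of the two spaces involved. With the first rule in \eqref{rules}, it follows that
\begin{equation}\label{space}
F\in\cS_2+\cS_3+w\cS_2+w\cS_3+w^2\cS_2 .
\end{equation}

Finally, we count zeros by P\'olya's form of Rolle's theorem \cite{Po}. Choose $\widetilde S\in\cS_1$ with $[S,\widetilde S]=w$. Then $\zeta=\widetilde S/S$ satisfies $\zeta'=w/S^2>0$ on $J$. The space $w^j\cS_k$ consists of the products of $w^jS^k$ with the polynomials in $\zeta$ of degree at most $k$. So it has dimension $k+1$, its nonzero elements have at most $k$ zeros in $J$, and it is the kernel of the operator
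\[
L_{j,k}f=(\zeta')^{k+1}w^jS^k\Big(\frac1{\zeta'}\frac{d}{dt}\Big)^{k+1}\frac{f}{w^jS^k},
\]
which is monic of order $k+1$. By Rolle's theorem, $f$ has at most $k+1$ more zeros in $J$ than $L_{j,k}f$.

The space $w^j\cS_k$ is also annihilated by the characteristic polynomial of $d/dt$ restricted to it. Two monic operators of the same order with the same kernel coincide, so $L_{j,k}$ has constant coefficients. Thus the operator attached to one summand of \eqref{space} annihilates that summand and maps each of the others into itself.

It follows, by induction on the number of summands, that a nonzero element $f$ of a sum of spaces $w^j\cS_k$, whose dimensions add up to $d$, has at most $d-1$ zeros in $J$. Indeed, either $L_{j,k}f\equiv0$ and $f$ lies in a single summand, or the induction hypothesis applies to $L_{j,k}f$. In \eqref{space} we have $d=3+4+3+4+3=17$. Hence $n-1\leqslant16$, and Theorem \ref{upper} is proved. \qed

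\section{Proof of Theorem \ref{lower}: an example with eleven limit cycles}\label{sec:lower}

We construct the two fields in different planes, each with its own convex sector. In both planes the rays will be parametrized affinely by $u>\bar u$ and $v>\bar v$, with the vertex at $u=\bar u$ and $v=\bar v$. There is a unique affine isomorphism that matches these parametrizations, and it turns the pair of fields into a system \eqref{sys}. By Section \ref{sec:can}, one sector is enough.

The inner field is a saddle whose transition map has a contact of high order with a hyperbola at infinity. The outer field is a weakly damped focus of much larger scale.

\subsection{The inner field}\label{sec:inner}
Let $\mu=(k,c,m,r,\kappa)$ be close to $\mu_*=(1,0,2,\sqrt3,2)$. Consider the saddle
\begin{equation}\label{saddle}
\dot x=x+y,\qquad \dot y=\kappa x,
\end{equation}
and the lines $x=\rho_0:=1-r<0$ and $x=\rho_1:=1+r$. We use the coordinate $u=y+m$ on the first line and $v=k(y+m)+c$ on the second one.

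For $\kappa=2$ the invariant lines of \eqref{saddle} are $y=x$ and $y=-2x$. For $\kappa$ near $2$, the invariant lines divide the plane into four open regions, which we call upper, lower, left and right. Along every orbit in the upper region, $\dot x>0$ and $x$ takes all real values. The same holds in the lower region with $\dot x<0$. So there is $M>0$ such that, for $|u|\geqslant M$, the orbit through $u$ cuts the second line exactly once, at a point $v=g(u)$.

With $Y=y+m$ and $\xi=m-x$, these orbits solve
\begin{equation}\label{orb}
\frac{dY}{dx}=\frac{\kappa x}{Y-\xi},\qquad Y(\rho_0)=u .
\end{equation}
In the unknown $1/Y$ this equation is analytic near $1/Y=0$. Hence, enlarging $M$, the map $g(u)=ku+c+O(1/u)$ is given for both signs of $u$ by a single convergent Laurent series, analytic in $\mu$. We may also assume that $g(u)$ has the sign of $u$ and that $|g(u)|\geqslant1$. Put
\[
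G(u)=g(u)^2-u^2=\sum_{j\leqslant2}a_j(\mu)u^j .
\]
We claim that
\begin{equation}\label{diffeo}
\mu\mapsto(a_2,a_1,a_{-1},a_{-2},a_{-3})
\end{equation}
is a local diffeomorphism at $\mu_*$ and sends $\mu_*$ to the origin.

First, $a_2=k^2-1$ and $a_1=2kc$, so it is enough to study the other three coefficients for $k=1$ and $c=0$. Equation \eqref{orb} gives
\[
\frac{d(Y^2)}{dx}=2\kappa x\Big(1+\frac{\xi}{Y}+\frac{\xi^2}{Y^2}+\cdots\Big),\qquad
\frac1Y=\frac1u-\frac{\kappa(x^2-\rho_0^2)}{2u^3}+O(u^{-4}).
\]
Integrating over $[\rho_0,\rho_1]$, we find
\begin{align*}
a_{-1}&=2\kappa\int x\xi\,dx=4\kappa r\Big(m-1-\frac{r^2}3\Big),\\
a_{-2}&=2\kappa\int x\xi^2\,dx=4\kappa r\Big(m^2-2m\Big(1+\frac{r^2}3\Big)+1+r^2\Big),\\
a_{-3}&=2\kappa\int x\Big(\xi^3-\frac\kappa2(x^2-\rho_0^2)\xi\Big)dx .
\end{align*}
The factors that multiply $4\kappa r$ in the first two lines vanish at $(m,r^2)=(2,3)$. Their Jacobian determinant with respect to $(m,r^2)$ at this point is $-1/3$. For these values of $m$ and $r$, the means of $x,x^2,x^3,x^4$ over $[\rho_0,\rho_1]$ are $1,2,4,44/5$, and hence
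\[
a_{-3}=\frac{8\sqrt3}{5}\,\kappa(\kappa-2).
\]
This proves the claim.

We also need the next two coefficients at $\mu_*$. For $\kappa=2$, system \eqref{saddle} has the first integral $(y-x)^2(y+2x)$. Its restrictions to the two lines are
\begin{equation}\label{cubics}
\begin{aligned}
C_0(u)&=u^3-6u^2+6\sqrt3\,u+36-24\sqrt3,\\
C_1(v)&=v^3-6v^2-6\sqrt3\,v+36+24\sqrt3 .
\end{aligned}
\end{equation}
Since $a_0(\mu_*)=4\kappa r=8\sqrt3$, we can write $v^2=u^2+8\sqrt3+\omega$ with $\omega=O(u^{-4})$. The equation $C_0(u)=C_1(v)$ becomes
\[
v(u^2+2\sqrt3+\omega)-u(u^2+6\sqrt3)=6\omega .
\]
Let $v_0=u(1+8\sqrt3/u^2)^{1/2}$, so that $v=v_0+\omega/(v+v_0)$. From the identity
\[
v_0^2(u^2+2\sqrt3)^2-u^2(u^2+6\sqrt3)^2=96\sqrt3
\]
we obtain
\[
48\sqrt3\,u^{-3}\big(1+O(u^{-2})\big)+\omega\Big(\frac{3u}2-6+O(u^{-1})\Big)=0 .
\]
Therefore, at $\mu_*$ the function $G$ is
\begin{equation}\label{Gstar}
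G_*(u)=8\sqrt3-\frac{32\sqrt3}{u^4}-\frac{128\sqrt3}{u^5}+O(u^{-6}).
\end{equation}

\subsection{Prescribing the contact points}\label{sec:psi}
We now build the function that will be the rescaled limit of the left-hand side of \eqref{H} along the graph of $g$. We start from its derivative. Let $p$ be a real monic polynomial of degree seven such that
\[
f(s)=\frac{p(s)}{s^5(1+s^2)^2}
\]
has zero residue at $s=0$. As $f(s)=O(s^{-2})$ at infinity, its residues at $\pm i$ are opposite. So every primitive of $f$ on $(0,\infty)$ has the form
\begin{equation}\label{Psi}
\Psi(s)=\frac{L(s)}{1+s^2}+\tau\arctan s,
\end{equation}
where $\tau\in\R$ and $L$ is a linear combination of $s^{-4},s^{-3},\dots,s^2$. We use the same formula to define $\Psi$ for $s<0$. Near the origin,
\begin{equation}\label{origin}
\Psi(s)=-\frac{p(0)}{4s^4}-\frac{p'(0)}{3s^3}+O(s^{-2}).
\end{equation}

Take first $p(s)=(s-\sigma)^7$. The residue at the origin is $-\sigma^3(3\sigma^4-42\sigma^2+35)$, which has a simple positive zero $\sigma$ with
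\[
q:=\sigma^2=7+\tfrac43\sqrt{21}>13 .
\]
Fix this $\sigma$, and let $\Psi_0$ be the primitive that vanishes there. Then $\Psi_0>0$ on $(0,\sigma)$. On $(-\infty,0)$ we have $\Psi_0'>0$, and $\Psi_0(s)\to+\infty$ as $s\to0^-$.

The odd part $\Phi(s)=(\Psi_0(s)-\Psi_0(-s))/2$ satisfies
\[
\Phi'(s)=\frac{s^6+21qs^4+35q^2s^2+7q^3}{s^4(1+s^2)^2},\qquad \lim_{s\to+\infty}\Phi(s)=\frac{\pi\tau}2 .
\]
In the partial fraction expansion of $\Phi'$ in the variable $s^2$, the coefficient of $(1+s^2)^{-1}$ is $14q^3-35q^2+1$, and that of $(1+s^2)^{-2}$ is $7q^3-35q^2+21q-1$. Hence
\[
\tau=\tfrac12(35q^3-105q^2+21q+1)>10^4 .
\]
On the other hand, replacing $1+s^2$ by $s^2$ gives $\int_\sigma^\infty\Phi'<16/\sigma$. Thus $\Phi(\sigma)>0$, that is, $\Psi_0(-\sigma)<0$. It follows that $\Psi_0$ has a simple zero $-\beta_0$ with $0<\beta_0<\sigma$, and $\Psi_0(\beta_0)>0$.

Now we split the zero of multiplicity eight at $\sigma$. Let $\Pi(z)=\frac18\prod_{i=1}^8(z-i)$ and
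\[
p(s)=\eta^7\,\Pi'\Big(\frac{s-\gamma}{\eta}\Big).
\]
This is a polynomial in $(s,\gamma,\eta)$ that reduces to $(s-\gamma)^7$ for $\eta=0$. By the implicit function theorem, the residue vanishes for some $\gamma=\gamma(\eta)$ with $\gamma(0)=\sigma$. Put $B=\sigma^5(1+\sigma^2)^2$, and let $\Psi$ be the primitive with $\Psi(\gamma)=\eta^8\Pi(0)/B$. As $\eta\to0$, the coefficients in \eqref{Psi} tend to those of $\Psi_0$, and $\eta^{-8}\Psi(\gamma+\eta z)\to\Pi(z)/B$ uniformly for $z\in[0,9]$.

Fix a small $\eta>0$. Then $p(0)<0<p'(0)$, and there is $\beta>0$ close to $\beta_0$ with the following properties:
\begin{enumerate}
\item[(a)] $\Psi(-\beta)=0<\Psi(\beta)$;
\item[(b)] $\Psi$ changes sign at least eight times in $(\beta,\infty)$;
\item[(c)] there are $0<s_1<s_2<\beta$ with $\Psi(s_1)<\Psi(-s_1)$ and $\Psi(s_2)>\Psi(-s_2)$.
\end{enumerate}
In (c), the point $s_1$ is provided by \eqref{origin} and the point $s_2$ by (a). Finally, write
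\begin{equation}\label{Lambda}
(1+s^2)\Psi(s)=\Lambda(s)+\tau(1+s^2)(\arctan s+\arctan\beta).
\end{equation}
Here $\Lambda(s)=\sum_{j=-4}^{2}\lambda_js^j$, with $\lambda_{-4}>0$ by \eqref{origin} and $\Lambda(-\beta)=0$ by (a).

\subsection{The two sectors}\label{sec:sectors}
Let $\nu=-32\sqrt3/\lambda_{-4}<0$, and let $\varepsilon>0$ be small. Since \eqref{diffeo} is a local diffeomorphism, there is $\mu=\mu_*+O(\varepsilon)$ such that
\[
a_j(\mu)=\nu\lambda_j\varepsilon^{4+j},\qquad j=2,1,-1,-2,-3 .
\]
In view of \eqref{Gstar}, this choice gives
\begin{equation}\label{Gscaled}
G(s/\varepsilon)=a_0(\mu)+\nu\varepsilon^4\big(\Lambda(s)-\lambda_0\big)+O(\varepsilon^5),
\end{equation}
uniformly for $s$ in compact subsets of $\R\setminus\{0\}$. We place the vertex at
\[
\bar u=-\beta/\varepsilon,\qquad \bar v=g(\bar u).
\]

The lines of Section \ref{sec:inner} are parallel. We make them meet by moving the second one with the flow $\varphi_t$ of \eqref{saddle}, which does not alter $g$. The orbit through $\bar v$ lies in the lower region and reaches $\bar u$ after a time $\bar t>0$. Define
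\[
Q=\{x>\rho_0\}\cap\varphi_{\bar t}\big(\{x<\rho_1\}\big),
\]
and transport the coordinate $v$ by $\varphi_{\bar t}$. The vector $(0,1)$ lies in the upper region, so the first component of $\varphi_{\bar t}(0,1)$ is positive. Hence the moved line is not vertical, and $Q$ is a convex sector whose vertex has coordinates $\bar u$ and $\bar v$.

A solution lies in $Q$ at time $t$ exactly when $x(t)>\rho_0$ and $x(t-\bar t)<\rho_1$. By the monotonicity of $x$, for $u\geqslant M$ the orbit enters $Q$ at $u$ and leaves it at $v=g(u)$. In particular, the rays that bound $Q$ are $u>\bar u$ and $v>\bar v$. For $\bar u<u\leqslant-M$, the orbit enters $Q$ at $v=g(u)$ and leaves it at $u$. All these intersections are transversal.

The outer field is defined in the complex plane by
\begin{equation}\label{focus}
\dot z=(\delta+i)z,\qquad \delta=\tfrac14\nu\tau\varepsilon^6 .
\end{equation}
Let $d_0=1/\varepsilon$ and $d_1=(d_0^2-G(\bar u))^{1/2}$, so that $\bar u^2+d_0^2=\bar v^2+d_1^2$. The rays are
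\[
z_0(u)=u-id_0\quad(u>\bar u),\qquad z_1(v)=e^{i\psi}(v+id_1)\quad(v>\bar v),
\]
where $\psi$ is chosen so that $z_0(\bar u)=z_1(\bar v)$. The argument of $z_0$ increases with $u$, and that of $z_1$ decreases with $v$. After multiplication by $\varepsilon$, the rays converge, as $\varepsilon\to0$, to the two rays tangent to the unit circle that issue from a point of modulus $(1+\beta^2)^{1/2}$. They therefore bound a convex sector containing the origin. The field \eqref{focus} acts outside this sector.

This field points into the sector at $z_0(u)$ if $u>\delta d_0$, and out of it if $u<\delta d_0$. It points out of the sector at $z_1(v)$ if $v>-\delta d_1$, and into it if $v<-\delta d_1$. Since $\delta d_j=O(\varepsilon^5)$, these directions agree with those of the inner field at all the points used below, which are thus crossing points.

Along an arc of \eqref{focus} that turns through an angle $\theta$, the quantity $|z|^2$ is multiplied by $e^{2\delta\theta}$. For this field, that statement is the integrated form of \eqref{H}.

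\subsection{The eleven limit cycles}
Each displacement function below is analytic. Consequently, each of its changes of sign yields an isolated zero, and hence a limit cycle.

\medskip
\noindent\emph{Eight limit cycles around the vertex.}
Let $s$ range over a compact subinterval of $(\beta,\infty)$ whose interior contains the eight changes of sign in (b). The circle $|z|^2=1+s^2$ cuts each limit ray once, transversally. Its arc outside the sector has angle $2(\arctan s+\arctan\beta)$.

Let $u=s/\varepsilon$ and $v=g(u)$, so that $\varepsilon v\to s$. For small $\varepsilon$, the outer orbit through $v$ reaches the first ray at a point $\tilde u>0$, after turning through an angle $\theta=2(\arctan s+\arctan\beta)+o(1)$. We have $\tilde u^2+d_0^2=e^{2\delta\theta}(v^2+d_1^2)$. By \eqref{Lambda}, \eqref{Gscaled} and \eqref{focus},
\begin{align*}
\tilde u^2-u^2&=e^{2\delta\theta}\big(G(u)-G(\bar u)\big)+(e^{2\delta\theta}-1)(u^2+d_0^2)\\
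&=\nu\varepsilon^4\big((1+s^2)\Psi(s)+o(1)\big).
\end{align*}
So $\tilde u-u$ changes sign at least eight times. The corresponding limit cycles cut each ray once, and therefore they are distinct and surround the vertex.

\medskip
\noindent\emph{Two limit cycles that cut each ray twice.}
By \eqref{Gstar}, we can fix $M_1>M+1$ such that $G_*(M_1)<G_*(-M_1)$. Let $u\in[M_1,s_2/\varepsilon]$ and $v=g(u)$.

The forward outer orbit through $v$ enters a half-plane that contains neither the origin nor any point of the sector. It returns to the same line at a point $v'<-\delta d_1$, after an angle $\theta_1\in(0,\pi)$. Likewise, the backward outer orbit through $u$ returns to its line at a point $u'<\delta d_0$, after an angle $\theta_0\in(0,\pi)$. Moreover,
\begin{equation}\label{half}
\begin{aligned}
v'^2-v^2&=(e^{2\delta\theta_1}-1)(v^2+d_1^2),\\
u^2-u'^2&=(1-e^{-2\delta\theta_0})(u^2+d_0^2).
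\end{aligned}
\end{equation}
Both quantities are $O(\varepsilon^4)$, uniformly in $u$. Hence $u'=-u+O(\varepsilon^4)$ and $v'=-v+O(\varepsilon^4)$. Since $s_2<\beta$, both points lie on the rays, and $u'<-M$.

The orbit closes with four crossings exactly when $v'=g(u')$. Both numbers are negative, so this is equivalent to the vanishing of
\[
\Delta(u)=v'^2-g(u')^2=(v'^2-v^2)+(u^2-u'^2)+G(u)-G(u').
\]
As $\varepsilon\to0$, we have $\Delta(M_1)\to G_*(M_1)-G_*(-M_1)<0$. For $u=s/\varepsilon$ with $s\in\{s_1,s_2\}$, both angles $\theta_j$ tend to $2\arctan s$. Then \eqref{Lambda}, \eqref{Gscaled} and \eqref{half} give
\begin{align*}
\Delta(s/\varepsilon)&=\nu\varepsilon^4\big(\Lambda(s)-\Lambda(-s)+2\tau(1+s^2)\arctan s+o(1)\big)\\
&=\nu\varepsilon^4\big((1+s^2)(\Psi(s)-\Psi(-s))+o(1)\big).
\end{align*}
By (c), and because $\nu<0$, the signs of $\Delta$ at $M_1$, $s_1/\varepsilon$, $s_2/\varepsilon$ are $-,+,-$. This gives two more limit cycles.

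\medskip
\noindent\emph{One limit cycle that cuts a single ray.}
Let first $\mu=\mu_*$. The points of the line $x=\rho_1$ with $-2\sqrt3<v<3+\sqrt3$ lie in the right region of the saddle, and the field is tangent to the line at $v=1-\sqrt3$. The orbit that leaves $\{x<\rho_1\}$ at $v\in(1-\sqrt3,3+\sqrt3)$ has entered this half-plane at a point $h(v)\in(-2\sqrt3,1-\sqrt3)$. The function $C_1$ is strictly monotone on the latter interval, and $C_1(h(v))=C_1(v)$.

By \eqref{cubics},
\[
C_1(v)-C_1(-v)=2v(v^2-6\sqrt3).
\]
This changes sign at $v_*=(6\sqrt3)^{1/2}\in(3,2\sqrt3)$. Hence $h(v)+v$ changes sign at $v_*$.

Near $v_*$, the map $h$ depends continuously on $\mu$. The images under $\varphi_{\bar t}$ of the arcs from $h(v)$ to $v$ stay in the right region, where $x>0>\rho_0$. They therefore run through $Q$, and their endpoints keep the coordinates $h(v)$ and $v$. The outer flow takes $v$ to $v'=-v+O(\varepsilon^4)$, as in \eqref{half}. So $h(v)-v'$ changes sign near $v_*$ for small $\varepsilon$. This gives the eleventh limit cycle, and Theorem \ref{lower} is proved. \qed

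\section{Conclusions and open questions}\label{sec:end}

Bending the separation line, however slightly, raises the possible number of crossing limit cycles from three to at least eleven. All eleven were detected by changes of sign, so the conclusion of Theorem \ref{lower} holds on an open set of systems. There is no conflict with the bound five of \cite{CT}, since the inner field of our example is a saddle and the system is not a small perturbation of a single center.

Two questions are left open. The first is the exact maximum number of limit cycles around the vertex. We have no reason to believe that seventeen is attained, because Section \ref{sec:upper} treats $F$ as an arbitrary element of the space \eqref{space}. The second is to find a bound of comparable size for the limit cycles that cut each ray twice. These involve four transition maps instead of two, and Theorem \ref{upper} does not cover them.

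\end{document}
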